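# All principal eigenpairs of nonlocal operators with arbitrary advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducrot, Griette and Liang classified the nonnegative solutions of $a\varphi'+r\varphi+\int K\varphi=\lambda\varphi$ on the circle when the advection $a$ has exactly two zeros, both simple. We treat every $C^1$ vector field on every closed manifold. The principal eigenvalues always form a nonempty compact interval, and we identify its endpoints. Above the lower endpoint, the eigenmeasures are in explicit bijection with the conformal measures of the flow. We determine all integrable eigenfunctions, count the eigenmeasures on the circle for an arbitrary zero set, and find the basins of attraction for the associated KPP equation.

## 1. Introduction

Let $M$ be a smooth compact Riemannian manifold without boundary, of dimension $d\ge1$, with normalized volume $dx$. We study the nonnegative solutions, functions or measures, of

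$$L\varphi:=a\cdot\nabla\varphi+r\varphi+\int_MK(\cdot,y)\varphi(y)\,dy=\lambda\varphi. \tag{1}$$

Throughout, $a$ is a $C^1$ vector field and $r$ is continuous. The kernel $K\ge0$ is continuous, and its $n$-fold iterate is strictly positive for some $n\ge1$. This holds if $K>0$, or if $M$ is connected and $K$ is positive on the diagonal. We call $\lambda$ a *principal eigenvalue* if (1) has a nonzero nonnegative measure solution.

### Previous results

For $a=0$, singular eigenmeasures were found by Coville [5], and Griette [10] gave a sharp criterion for their occurrence. Nonvanishing drifts on intervals are treated in [6, 14]. The strongest results I know for drifts that may vanish are the following.

* **Ducrot, Griette and Liang [7]** take $M=\mathbb R/\mathbb Z$ and $K>0$, with extra differentiability at the zeros of $a$. They prove uniqueness when $a$ has no zero, or a single zero of order two. Their main results (Theorems 2.9 and 2.10) assume exactly two zeros, with $a'(x_0)>0>a'(x_1)$. There is then a minimal principal eigenvalue $\lambda_*$. If $\lambda_*<r(x_1)-a'(x_1)$, each $\lambda$ strictly between these numbers has a one-parameter family of normalized $L^1$ eigenfunctions, and the upper endpoint has one eigenmeasure, with an atom. Otherwise the normalized eigenpair is unique.
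* **Liang, Zhang and Zhang [12]** allow any $C^1$ field on a closed connected manifold. They give a necessary and sufficient condition for a *continuous* positive eigenfunction, and sufficient conditions for uniquely ergodic and isometric flows. This criterion concerns only the minimal eigenpair, because no other eigenmeasure has a bounded density (see the end of Section 3).

### What is new

Theorem 1 extends the classification of [7] to all dimensions, with no hypothesis on the zeros or the dynamics of $a$. Theorem 2 describes all $L^1$ eigenfunctions, and describes all eigenmeasures explicitly for a large class of flows. Theorem 3 gives the multiplicities on the circle for any zero set. Theorem 4 determines which initial data converge to which eigenpair; in [7], convergence to a nonzero steady state is stated only for multiples of an eigenfunction. Section 7 exhibits two phenomena that do not occur on the circle.

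The reduction to a spectral radius $\kappa(\lambda)$ goes back to Bürger [3] and Thieme [13], and its use below the spectral bound comes from [7]. We also use the ideas of the Riesz decomposition from potential theory and of the Hopf decomposition [1]. Conformal measures of homeomorphisms, including their existence and those carried by one orbit, are studied by Christensen and Thomsen [4]. Theorem 1 has an analogue in the Martin boundary description of quasi-stationary distributions of Markov chains [2].

## 2. Results

Let $\mathcal M$ be the space of finite signed Borel measures, with total variation norm $\|\cdot\|$ and positive cone $\mathcal M_+$. We identify $f\in L^1$ with $f\,dx$ and write $\hat\mu=\mu/\|\mu\|$. Weak convergence means convergence against continuous functions. Put

$$\sigma=r-\operatorname{div}a,\qquad Ag=-a\cdot\nabla g+\sigma g,\qquad B\mu(x)=\int K(x,y)\,\mu(dy).$$

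The nonnegative distributional solutions of (1) form the cone

$$\mathcal E_\lambda=\{\mu\in\mathcal M_+:\ \langle\mu,(\lambda-A)g\rangle=\langle B\mu,g\rangle\ \text{ for all }g\in C^1(M)\}.$$

Let $\mathcal C_\lambda$ be the same cone with $B$ replaced by $0$. Its elements are the *conformal measures*. They do not depend on $K$.

Let $\Phi_t$ be the flow of $-a$. For $t\in\mathbb R$ put

$$w_t(x)=\exp\int_0^t\sigma(\Phi_sx)\,ds,\qquad w_t^\lambda=e^{-\lambda t}w_t,\qquad U_tg=w_t\cdot(g\circ\Phi_t).$$

Let $S_t=U_t^*$ act on $\mathcal M$. On functions,

$$S_tf(x)=\exp\Big(\int_0^tr(\Phi_{-s}x)\,ds\Big)f(\Phi_{-t}x). \tag{2}$$

With $Z(t)=\int w_t\,dx=\|S_t1\|$, define

$$\lambda_0=\limsup_{t\to\infty}\frac{\log Z(t)}t,\qquad \beta=\max\Big\{\int\sigma\,d\xi:\ \xi\text{ a $\Phi$-invariant probability measure}\Big\}.$$

Put $V_\lambda=\int_0^\infty w_t^\lambda\,dt$. If $V_\lambda\in L^1$, define

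$$G_\lambda=\int_0^\infty e^{-\lambda t}S_t\,dt:\ C(M)\to L^1,\qquad Q_\lambda=BG_\lambda:\ C(M)\to C(M),$$

and let $\kappa(\lambda)$ be the spectral radius of $Q_\lambda$. Otherwise set $\kappa(\lambda)=\infty$. By Lemma 6 below, the number

$$\lambda_*=\min\{\lambda:\kappa(\lambda)\le1\}$$

exists, $\lambda_*\ge\lambda_0$, and $\kappa<1$ on $(\lambda_*,\infty)$. Moreover $\kappa(\lambda_*)=1$ whenever $\lambda_*>\lambda_0$.

**Theorem 1 (all eigenmeasures).** *The set of principal eigenvalues of (1) is exactly*

$$[\lambda_*,\ \max(\lambda_*,\beta)].$$

*The eigenmeasures are as follows.*

1. *If $\kappa(\lambda)>1$, then $\mathcal E_\lambda=\{0\}$.*
2. *If $\kappa(\lambda)=1$, then $\lambda=\lambda_*$ and $\mathcal E_\lambda$ is the ray spanned by a probability density $\varphi_*\in L^1$.*
3. *If $\kappa(\lambda)<1$, then*
$$J_\lambda\nu=\nu+G_\lambda(1-Q_\lambda)^{-1}B\nu$$
*is a linear bijection from $\mathcal C_\lambda$ onto $\mathcal E_\lambda$. Its inverse is $\mu\mapsto\mu-G_\lambda B\mu$.*

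To describe $\mathcal C_\lambda$, put

$$W_\lambda=\int_{\mathbb R}w^\lambda_t\,dt,\qquad D_\lambda=\{W_\lambda<\infty\}.$$

Let $\Gamma_\lambda$ be the set of points $x$ of the following three types. To each we attach a time interval $T_x$.

* $a(x)=0$ and $\sigma(x)=\lambda$. Here $T_x=[-1,1]$.
* $x$ is periodic with least period $p>0$, and $w^\lambda_p(x)=1$. Here $T_x=[-p/2,p/2]$.
* $x\in D_\lambda$. Here $T_x=\mathbb R$.

For $x\in\Gamma_\lambda$ define the *orbit measure*

$$\nu_x=\frac1{N(x)}\int_{T_x}w_t^\lambda(x)\,\delta_{\Phi_tx}\,dt,\qquad N(x)=\int_{T_x}w^\lambda_t(x)\,dt.$$

A point is *recurrent* if it lies in its own $\omega$-limit set. Finally, put

$$\beta_{\rm ac}=\operatorname*{ess\,sup}_{x\in M}\ \liminf_{t\to\infty}\frac1t\int_0^t\sigma(\Phi_{-s}x)\,ds.$$

**Theorem 2 (explicit form).** *Let $\kappa(\lambda)<1$.*

1. *Suppose every recurrent point is fixed or periodic. Then $\mathcal E_\lambda$ consists exactly of the mixtures $\int_{\Gamma_\lambda}J_\lambda\nu_x\,\theta(dx)$, where $\theta$ is a finite nonnegative measure.*
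2. *For every flow, $\mathcal E_\lambda\cap L^1$ consists exactly of the functions*
$$J_\lambda\int_{\mathbb R}e^{-\lambda t}S_th\,dt,\qquad h\ge0,\quad\int hW_\lambda\,dx<\infty.$$
*This cone is nonzero if and only if $D_\lambda$ has positive volume. If it is nonzero and $d\ge2$, it is infinite-dimensional.*
3. *The cone $\mathcal E_\lambda\cap L^1$ is nonzero if $\lambda<\beta_{\rm ac}$. It is zero if $\lambda>\beta_{\rm ac}$, and also if $\operatorname{div}a=0$.*

The hypothesis of part 1 holds for all flows on $S^1$ and $S^2$, all gradient flows, and all Morse–Smale flows. By part 3, an incompressible drift has at most one normalized $L^1$ principal eigenpair.

**Theorem 3 (the circle).** *Let $M=\mathbb R/\mathbb Z$, and suppose $F=\{a=0\}$ is nonempty.*

1. *We have $\beta=\max_F\sigma$ and $\lambda_0=\lim_{t\to\infty}t^{-1}\log Z(t)=\max_F\min(r,\sigma)$.*
2. *For $\lambda>\lambda_*$, the numbers*
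$$m_>=\#\{z\in F:\sigma(z)>\lambda\},\qquad m_==\#\{z\in F:\sigma(z)=\lambda\}$$
*are finite. The probability measures in $\mathcal E_\lambda$ form a simplex, possibly empty, with between $2m_>+m_=$ and $2m_>+3m_=$ vertices. Exactly $m_=$ vertices have an atom, and the others are in $L^1$.*
3. *Suppose that $|a'(x)-a'(z)|+|r(x)-r(z)|=O(|x-z|)$ at each $z\in F$. Then $\lambda_*>\lambda_0$, so $\varphi_*$ exists, and the simplex has exactly $2m_>+m_=$ vertices.*

The hypotheses of [7] imply the condition in part 3. The one-parameter families of [7] are the case $(m_>,m_=)=(1,0)$, and the singular eigenpair is the case $(0,1)$.

Now let $P_t\mu_0$ be the solution of $v_t=Lv$ with initial value $\mu_0\in\mathcal M_+\setminus\{0\}$. As observed in [7], the KPP equation $u_t=Lu-\|u\|u$ has the solution

$$u(t)=\frac{P_t\mu_0}{1+\int_0^t\|P_s\mu_0\|\,ds}.$$

**Theorem 4 (basins of attraction).** *Each equivalence below holds both for weak convergence and for norm convergence, as $t\to\infty$.*

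1. *Let $\lambda>\lambda_*$ and $\nu\in\mathcal C_\lambda\setminus\{0\}$. Then $\widehat{P_t\mu_0}\to\widehat{J_\lambda\nu}$ if and only if $\widehat{S_t\mu_0}\to\hat\nu$.*
2. *Suppose $\lambda_*>\lambda_0$, and put $\rho(t)=\int w_t^{\lambda_*}\,d\mu_0$. Then $\widehat{P_t\mu_0}\to\varphi_*$ if and only if $\rho(t)=o\big(\int_0^t\rho\big)$. If $\mu_0$ has a bounded density, the convergence holds in norm at an exponential rate.*
3. *Let $\lambda>0$ and let $\mu\in\mathcal E_\lambda$ be a probability measure. Then $u(t)\to\lambda\mu$ if and only if $\widehat{P_t\mu_0}\to\mu$.*

Thus the basin of every non-minimal eigenpair is determined by the transport equation alone. We do not describe the basins at $\lambda_*$ in the borderline case $\lambda_*=\lambda_0$.

## 3. Proof of Theorem 1

We begin with three standard facts.

First, by Arzelà–Ascoli, $B:\mathcal M\to C(M)$ is compact. It maps weakly convergent sequences to uniformly convergent ones.

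Second, if $Y\subset M$ is nonempty, compact and forward invariant, then

$$\lim_{t\to\infty}\frac1t\log\max_Yw_t=\max\Big\{\int\sigma\,d\xi:\ \xi\text{ an invariant probability measure on }Y\Big\}. \tag{3}$$

One inequality follows by integrating $\log w_t$ against $\xi$. The other follows by taking weak limits of time averages along maximizing orbit segments; see [11]. In particular $\lambda_0\le\beta$.

Third, $\log Z$ is Lipschitz. Hence

$$\mathcal I(\lambda):=\int V_\lambda\,dx=\int_0^\infty e^{-\lambda t}Z(t)\,dt$$

is finite for $\lambda>\lambda_0$ and infinite for $\lambda<\lambda_0$.

**Lemma 5.** *Let $\mu\in\mathcal M$ and $f\in L^1$. Then $\langle\mu,(\lambda-A)g\rangle=\langle f,g\rangle$ for all $g\in C^1$ if and only if*

$$\mu=e^{-\lambda t}S_t\mu+\int_0^te^{-\lambda s}S_sf\,ds\qquad\text{for all }t\ge0. \tag{4}$$

*Proof.* The space $C^1$ is dense in $C(M)$ and invariant under $g\mapsto g\circ\Phi_t$. It is therefore a core for the generator of that group [8, II.1.7]. Multiplication by $\sigma$ is bounded, so the generator of $U_t$ is the closure of $A$.

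The weak identity thus extends to the domain of this generator, which $U_t$ preserves. For $g\in C^1$ we obtain

$$\frac d{dt}\,e^{-\lambda t}\langle\mu,U_tg\rangle=-e^{-\lambda t}\langle f,U_tg\rangle,$$

and integration gives (4). Conversely, test (4) with $g\in C^1$ and differentiate at $t=0$. ∎

In particular, $\nu\in\mathcal M_+$ lies in $\mathcal C_\lambda$ if and only if $S_t\nu=e^{\lambda t}\nu$ for all $t\in\mathbb R$. Also, $\mu=G_\lambda f$ satisfies (4) whenever $\mathcal I(\lambda)<\infty$ and $f\in C(M)$.

**Lemma 6.** *Let $H_\lambda=\int_0^1e^{-\lambda t}S_t\,dt$.*

1. *There is $c_\lambda>0$, nonincreasing in $\lambda$, such that $(BH_\lambda)^{n-1}B\mu\ge c_\lambda\|\mu\|$ on $M$ for all $\mu\in\mathcal M_+$.*
2. *If $\mathcal I(\lambda)<\infty$, then $\kappa(\lambda)>0$, and $\ker(\kappa(\lambda)-Q_\lambda)$ is spanned by a strictly positive function $f_\lambda$. There is a probability measure $\ell_\lambda$ of full support with $Q_\lambda^*\ell_\lambda=\kappa(\lambda)\ell_\lambda$.*
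3. *The map $\kappa:[\lambda_0,\infty)\to(0,\infty]$ is continuous, is strictly decreasing where it is finite, and tends to $0$ at infinity.*

*Proof.* (1) Let $f\ge0$ be continuous. By (2), $H_\lambda f$ is continuous and is positive wherever $f$ is. By induction, $(BH_\lambda)^{n-1}B\mu$ is positive wherever $B^n\mu$ is. If $\mu\ne0$, that is everywhere.

Let $c_\lambda$ be the minimum of $(BH_\lambda)^{n-1}B\mu(x)$ over points $x$ and probability measures $\mu$. It is positive by weak compactness. It is nonincreasing in $\lambda$ because $H_\lambda$ is.

(2) The operator $Q_\lambda$ is compact and dominates $BH_\lambda$. So for $f\ge0$,

$$Q_\lambda^nf\ge c_\lambda\|G_\lambda f\|.$$

Thus $Q_\lambda^n$ is strongly positive. Taking $f=1$ gives

$$\kappa(\lambda)^n\ge c_\lambda\mathcal I(\lambda). \tag{5}$$

The Krein–Rutman theorem now gives the assertions.

(3) If $\mathcal I(\lambda)$ and $\mathcal I(\lambda')$ are finite, then

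$$(\kappa(\lambda)-\kappa(\lambda'))\,\langle\ell_\lambda,f_{\lambda'}\rangle=\langle\ell_\lambda,B(G_\lambda-G_{\lambda'})f_{\lambda'}\rangle.$$

The right side is positive when $\lambda<\lambda'$. Its absolute value is at most $\|K\|_\infty\|f_{\lambda'}\|_\infty|\mathcal I(\lambda)-\mathcal I(\lambda')|$, while $\langle\ell_\lambda,f_{\lambda'}\rangle\ge\min f_{\lambda'}$. This proves strict monotonicity and continuity on $\{\mathcal I<\infty\}$.

If $\mathcal I(\lambda_0)=\infty$, then (5) and monotone convergence give $\kappa(\lambda)\to\infty$ as $\lambda\downarrow\lambda_0$. Finally, $\kappa(\lambda)\le\|K\|_\infty\mathcal I(\lambda)\to0$ as $\lambda\to\infty$. ∎

The next lemma is the reason the principal eigenvalues have no gaps.

**Lemma 7.** *We have $\mathcal C_\lambda\ne\{0\}$ for every $\lambda\in[\lambda_0,\beta]$, and $\mathcal C_\lambda=\{0\}$ for $\lambda>\beta$.*

*Proof.* If $0\ne\nu\in\mathcal C_\lambda$, then $e^{\lambda t}\|\nu\|=\int w_t\,d\nu\le\|\nu\|\max w_t$. So $\lambda\le\beta$ by (3).

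Now suppose $\mathcal C_\lambda=\{0\}$. We show that $\lambda\notin[\lambda_0,\beta]$.

The subspace $(A-\lambda)C^1$ of $C(M)$ must meet the open cone of strictly positive functions. Otherwise Hahn–Banach would give a nonzero positive measure annihilating it, and that measure would lie in $\mathcal C_\lambda$. So there are $g\in C^1$ and $\delta>0$ with

$$(A-\lambda)g>\delta|g|\quad\text{on }M.$$

Suppose first that $g>0$ somewhere. Since $(A-\lambda-\delta)g\ge0$ and $U_t$ is positive, for $t\ge0$ we have

$$\|g\|_\infty w_t\ge U_tg\ge e^{(\lambda+\delta)t}g.$$

Integrating over the open set $\{g>0\}$ gives $\lambda_0\ge\lambda+\delta$.

Suppose instead that $g\le0$. A zero of $g$ would be a maximum, so $(A-\lambda)g$ would vanish there. Hence $h=-g$ is strictly positive, and $Ah\le(\lambda-\delta)h$. It follows that

$$(\min h)\,w_t\le U_th\le e^{(\lambda-\delta)t}h.$$

By (3), $\beta\le\lambda-\delta$. ∎

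**Proof of Theorem 1.** Let $0\ne\mu\in\mathcal E_\lambda$ and $f=B\mu$. By (4), $\mu\ge H_\lambda f$, so $f\ge BH_\lambda f$. Iterating and using Lemma 6(1), we get $\min f>0$.

Taking masses in (4) gives

$$\|\mu\|\ge(\min f)\int_0^te^{-\lambda s}Z(s)\,ds.$$

Thus $\mathcal I(\lambda)<\infty$. Letting $t\to\infty$ in (4) shows that $\nu:=\mu-G_\lambda f$ is nonnegative. Both $\mu$ and $G_\lambda f$ satisfy (4), so $\nu\in\mathcal C_\lambda$. Applying $B$, and then pairing with $\ell_\lambda$, gives

$$(1-Q_\lambda)f=B\nu,\qquad(1-\kappa(\lambda))\langle\ell_\lambda,f\rangle=\langle\ell_\lambda,B\nu\rangle. \tag{6}$$

The last term is nonnegative, and it vanishes only if $\nu=0$. Hence $\kappa(\lambda)\le1$, which proves part 1.

If $\kappa(\lambda)=1$, then (6) gives $\nu=0$ and $f=Q_\lambda f$. So $\mu$ is a multiple of $G_\lambda f_\lambda$. Conversely, $BG_\lambda f_\lambda=f_\lambda$, so $G_\lambda f_\lambda\in\mathcal E_\lambda$ by Lemma 5. This proves part 2.

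If $\kappa(\lambda)<1$, then (6) gives $\mu=J_\lambda\nu$. Conversely, let $\nu\in\mathcal C_\lambda$ and put $f=\sum_{k\ge0}Q_\lambda^kB\nu\ge0$. The measure $\mu=\nu+G_\lambda f$ satisfies (4), and $B\mu=B\nu+Q_\lambda f=f$. Hence $\mu\in\mathcal E_\lambda$ and $\mu-G_\lambda B\mu=\nu$. This proves part 3.

It remains to identify the eigenvalues. There are none below $\lambda_*$, by part 1. By part 3 and Lemma 7, a number $\lambda>\lambda_*$ is an eigenvalue exactly when $\lambda\le\beta$. If $\kappa(\lambda_*)=1$, then $\lambda_*$ is an eigenvalue by part 2. Otherwise $\lambda_*=\lambda_0\le\beta$, and it is an eigenvalue by part 3 and Lemma 7. ∎

*Bounded eigenfunctions.* If $\mu$ has a bounded density, so does $\nu$. Then $\|\nu\|=e^{-\lambda t}\|S_t\nu\|\le Ce^{-\lambda t}Z(t)$. The right side is integrable on $(0,\infty)$, so $\nu=0$. By (6), $\kappa(\lambda)=1$ and $\mu$ is a multiple of $\varphi_*$. In particular, the continuous eigenfunction of [12], when it exists, is $\varphi_*$ up to normalization.

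## 4. Proof of Theorem 2

Since $J_\lambda\nu-\nu\in L^1$, it suffices to describe $\mathcal C_\lambda$ and $\mathcal C_\lambda\cap L^1$.

The cocycle identity $w^\lambda_{s+t}(x)=w^\lambda_s(x)\,w^\lambda_t(\Phi_sx)$ shows that the Borel sets $D_\lambda$ and $\Gamma_\lambda$ are invariant. For $x\in\Gamma_\lambda$ it also gives

$$N(\Phi_sx)=N(x)/w^\lambda_s(x),\qquad\nu_{\Phi_sx}=\nu_x,\qquad S_s\nu_x=e^{\lambda s}\nu_x. \tag{7}$$

Thus every mixture of orbit measures lies in $\mathcal C_\lambda$.

Now let $\nu\in\mathcal C_\lambda$. For Borel $g\ge0$ and $t\in\mathbb R$, conformality says that $\int w_t^\lambda g\,d\nu=\int g\circ\Phi_{-t}\,d\nu$. By Tonelli, for every Borel $\Psi\ge0$ on $M\times\mathbb R$,

$$\iint w_t^\lambda(x)\Psi(x,t)\,dt\,\nu(dx)=\iint\Psi(\Phi_{-t}y,t)\,dt\,\nu(dy). \tag{8}$$

**Step 1: representation on $\Gamma_\lambda$.** Take $\Psi(x,t)=1_{\Gamma_\lambda}(x)1_{T_x}(t)\,g(\Phi_tx)/N(x)$. The interval $T_x$ is symmetric and constant along orbits. By (7) and (8),

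$$\int_{\Gamma_\lambda}\langle\nu_x,g\rangle\,\nu(dx)=\int_{\Gamma_\lambda}g(y)\int_{T_y}\frac{w^\lambda_{-t}(y)}{N(y)}\,dt\,\nu(dy)=\int_{\Gamma_\lambda}g\,d\nu. \tag{9}$$

So the restriction of $\nu$ to $\Gamma_\lambda$ is a mixture of orbit measures.

**Step 2: transient sets.** Call a Borel set $Y$ *transient* if there is $k<\infty$ such that every orbit spends total time at most $k$ in $Y$. Taking $\Psi=1_Y(x)$ in (8) gives $\int_YW_\lambda\,d\nu\le k\|\nu\|$. Hence $\nu$-almost every point of a transient set lies in $D_\lambda$.

**Step 3: proof of part 1.** The nonrecurrent points are covered by the countably many sets

$$\{x\in O:\ \Phi_tx\notin O\text{ for all }t\ge k\},$$

where $O$ runs through a countable base and $k\in\mathbb N$. Two visits of an orbit to such a set are less than $k$ apart, so the set is transient. Hence $\nu$-almost every nonrecurrent point lies in $D_\lambda$.

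If $Y$ is a Borel set of fixed points, then $\int_Ye^{(\sigma-\lambda)t}\,d\nu=\nu(Y)$. So $\sigma=\lambda$ at $\nu$-almost every fixed point.

Let $\Pi$ be the set of nonfixed periodic points and $p(x)$ the least period. Both are Borel and invariant. For $k\in\mathbb Z$, apply (8) with $\Psi=1_\Pi\,p^{-1}1_{[kp,(k+1)p]}(t)$. This gives

$$\int_\Pi(w_p^\lambda)^k\Big(\frac1p\int_0^pw_t^\lambda\,dt\Big)d\nu=\nu(\Pi).$$

Letting $k\to\pm\infty$ forces $w_p^\lambda=1$ $\nu$-almost everywhere on $\Pi$.

Under the hypothesis of part 1, $\nu$ is therefore carried by $\Gamma_\lambda$, and (9) finishes the proof.

**Step 4: proof of part 2.** Fix $j\in\mathbb N$ and put

$$Y=\{V_\lambda\le j\},\qquad\tau(y)=\int_0^\infty1_Y(\Phi_{-t}y)\,dt.$$

By (8), $\int\tau\,d\nu=\int_YV_\lambda\,d\nu<\infty$. So $\tau$ is finite $\nu$-almost everywhere. Each set $Y\cap\{\tau\le k\}$ is transient, because before any visit to it an orbit has spent time at most $k$ in $Y$. By Step 2, $\nu$-almost every point with $V_\lambda<\infty$ lies in $D_\lambda$.

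Since $\kappa(\lambda)<\infty$, we have $V_\lambda<\infty$ Lebesgue-almost everywhere. So every $\nu=f\,dx\in\mathcal C_\lambda$ is carried by $D_\lambda$. Formula (9) then reads

$$\nu=\int_{\mathbb R}e^{-\lambda t}S_th\,dt,\qquad h=f/W_\lambda.$$

Conversely, let $h\ge0$ satisfy $\int hW_\lambda\,dx<\infty$. Then this integral converges in $L^1$ and defines a conformal measure of mass $\int hW_\lambda\,dx$. A nonzero such $h$ exists exactly when $D_\lambda$ has positive volume.

Suppose that this holds and that $d\ge2$. The fibres of the Borel map $x\mapsto\nu_x$ on $D_\lambda$ are single orbits, which have volume zero. The image of volume under this map is therefore nonatomic. So $D_\lambda$ contains infinitely many disjoint invariant Borel sets $Y_i$ of positive volume. The choices $h=1_{Y_i}/W_\lambda$ give nonzero, mutually singular conformal densities. Their images under $J_\lambda$ are linearly independent, since $(1-G_\lambda B)J_\lambda$ is the identity.

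**Step 5: proof of part 3.** Up to a null set, $D_\lambda$ is the set where

$$\int_0^\infty\exp\Big(\lambda t-\int_0^t\sigma(\Phi_{-s}x)\,ds\Big)dt<\infty. \tag{10}$$

This integral converges if the lower limit in the definition of $\beta_{\rm ac}$ exceeds $\lambda$. It diverges if that lower limit is less than $\lambda$, because the exponent is then Lipschitz in $t$ and nonnegative along a sequence tending to infinity. This proves the assertions about $\beta_{\rm ac}$.

Finally, put $g=1_{D_\lambda}/W_\lambda$. By (7), $\int_{\mathbb R}g\circ\Phi_t\,dt=1_{D_\lambda}$. If $\operatorname{div}a=0$, then $\int g\circ\Phi_t\,dx$ does not depend on $t$. Its integral over $t\in\mathbb R$ is finite, so it is zero. Hence $D_\lambda$ is null. ∎

## 5. Proof of Theorem 3

Each component of $M\setminus F$ is one orbit, and it converges to a point of $F$ in each time direction. So all recurrent points are fixed, and all invariant measures are carried by $F$. This gives $\beta=\max_F\sigma$. Put $\lambda_1=\max_F\min(r,\sigma)$.

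**Lower bound on $Z$.** Choose $z\in F$ attaining $\lambda_1$ and let $\chi=\max(-a'(z),0)$. Then $\lambda_1=\sigma(z)-\chi$. For $0<\delta<1/2$ put

$$\omega(\delta)=\max_{|x-z|\le\delta}\big(|a'(x)-a'(z)|+|\sigma(x)-\sigma(z)|\big).$$

The distance $y(s)=|\Phi_sx-z|$ satisfies $y'\le(\chi+\omega(\delta))y$ as long as $y\le\delta$. So an orbit starting within $\delta e^{-(\chi+\omega(\delta))t}$ of $z$ stays within $\delta$ of $z$ up to time $t$. Integrating $w_t$ over these starting points gives

$$Z(t)\ge2\delta\,e^{(\lambda_1-2\omega(\delta))t}. \tag{11}$$

Since $\omega(\delta)\to0$ as $\delta\to0$, we get $\liminf t^{-1}\log Z(t)\ge\lambda_1$.

**Upper bound on $Z$.** Fix $\lambda>\lambda_1$. If $z\in F$ and $\sigma(z)\ge\lambda$, then $r(z)\le\lambda_1$, so

$$a'(z)=r(z)-\sigma(z)<0. \tag{12}$$

These zeros are isolated and form a compact set, so there are finitely many.

Let $O$ be a union of small open intervals around them, on whose closures $a'<0$ and $r<\lambda$. The compact set $Y=M\setminus O$ is forward invariant, and $\sigma<\lambda$ on $F\cap Y$. By (3), there is $C\ge1$ such that $w_t\le Ce^{\lambda t}$ on $Y$ for all $t\ge0$.

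As long as the orbit of $x$ has not left $O$,

$$w_s(x)=\exp\Big(\int_0^sr(\Phi_vx)\,dv\Big)\partial_x\Phi_s(x)\le e^{\lambda s}\partial_x\Phi_s(x).$$

Splitting the orbit at its exit time, we get for every $x\in M$

$$w_t(x)\le Ce^{\lambda t}\max_{0\le s\le t}\partial_x\Phi_s(x)\le Ce^{\lambda t}\Big(1+\|a'\|_\infty\int_0^t\partial_x\Phi_s(x)\,ds\Big).$$

Since $\int\partial_x\Phi_s\,dx=1$, this gives $Z(t)\le Ce^{\lambda t}(1+\|a'\|_\infty t)$. Part 1 follows.

**Counting.** Let $\lambda>\lambda_*$. Then $\lambda>\lambda_1$, so $m_>$ and $m_=$ are finite. By Theorem 2(1), it suffices to list the orbits in $\Gamma_\lambda$. The fixed points contribute $m_=$ Dirac masses.

Finiteness of $V_\lambda$ is constant along orbits, and $V_\lambda\in L^1$. So $V_\lambda$ is finite on every component of $M\setminus F$. Such a component lies in $D_\lambda$ exactly when (10) holds. If $z$ is its backward limit, (10) holds when $\sigma(z)>\lambda$ and fails when $\sigma(z)<\lambda$.

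By (12), each zero with $\sigma(z)\ge\lambda$ is the backward limit of exactly two components. They are distinct because $a$ has opposite signs on them. So $D_\lambda$ consists of between $2m_>$ and $2m_>+2m_=$ components. On each, the orbit measure has a density, proportional to $\exp\int^x(\lambda-r)/a$.

All these orbit measures are mutually singular. Their normalized images under $J_\lambda$ are therefore the vertices of a simplex. This proves part 2.

**The regular case.** Under the hypothesis of part 3, $\omega(\delta)=O(\delta)$. Taking $\delta=1/t$ in (11) gives $Z(t)\ge ce^{\lambda_0t}/t$ for large $t$. Thus $\kappa(\lambda_0)=\infty$ and $\lambda_*>\lambda_0$.

Suppose a component has backward limit $z$ with $\sigma(z)=\lambda$. By (12), its points converge to $z$ exponentially fast in backward time. So $\int_0^\infty|\sigma(\Phi_{-s}x)-\lambda|\,ds<\infty$, and (10) fails. Exactly $2m_>$ components remain. ∎

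## 6. Proof of Theorem 4

Put $B'g(y)=\int K(x,y)g(x)\,dx$. The operators $P_t$ are the adjoints of the semigroup on $C(M)$ generated by the closure of $A+B'$. As in Lemma 5, $P_t\mu=e^{\lambda t}\mu$ for $\mu\in\mathcal E_\lambda$. Bounded perturbation theory [8, III.1] shows that $P_t$ is positive and that

$$P_t\mu_0=S_t\mu_0+\int_0^tS_sBP_{t-s}\mu_0\,ds=S_t\mu_0+\int_0^tP_sBS_{t-s}\mu_0\,ds. \tag{13}$$

For continuous $f\ge0$, the Dyson–Phillips series for $P_tf$ has nonnegative terms. Taking Laplace transforms term by term gives, for $\eta>\lambda_*$,

$$\int_0^\infty e^{-\eta t}P_tf\,dt=\sum_{k\ge0}G_\eta Q_\eta^kf=G_\eta(1-Q_\eta)^{-1}f\in L^1. \tag{14}$$

**Lemma 8.** *Let $y(t)=P_t\mu_0$ and $\xi\in\mathcal E_\lambda$, or let $y(t)=S_t\mu_0$ and $\xi\in\mathcal C_\lambda$. Suppose $\hat y(t)\to\xi$ weakly. Let $R$ be $S$ or $P$, and suppose $\int_0^\infty e^{-\eta s}\|R_s1\|\,ds<\infty$ for some $\eta<\lambda$. Then, in norm,*

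$$\frac1{\|y(t)\|}\int_0^tR_sBy(t-s)\,ds\longrightarrow\int_0^\infty e^{-\lambda s}R_sB\xi\,ds.$$

*Proof.* Let $\psi=\sigma+B'1$ in the first case and $\psi=\sigma$ in the second. Testing the equations for $y$ and $\xi$ with the constant $1$ gives

$$(\log\|y\|)'(t)=\langle\hat y(t),\psi\rangle\to\langle\xi,\psi\rangle=\lambda. \tag{15}$$

So $\|y(t-s)\|/\|y(t)\|\to e^{-\lambda s}$ for each fixed $s$, and this ratio is at most $Ce^{-\eta s}$ for $0\le s\le t$. Also $B\hat y(t-s)\to B\xi$ uniformly on $M$, and $0\le B\hat y\le\|K\|_\infty$. The claim follows by dominated convergence. ∎

**Part 1.** Fix $\eta\in(\lambda_*,\lambda)$ and put $\mu=J_\lambda\nu$.

Suppose $\widehat{P_t\mu_0}\to\hat\mu$. The first identity in (13) and Lemma 8 give, in the same topology,

$$\frac{S_t\mu_0}{\|P_t\mu_0\|}\to\hat\mu-G_\lambda B\hat\mu=\frac\nu{\|\mu\|}\ne0.$$

Normalizing gives $\widehat{S_t\mu_0}\to\hat\nu$.

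Conversely, suppose $\widehat{S_t\mu_0}\to\hat\nu$. The second identity in (13), together with (14) and Lemma 8, gives $P_t\mu_0/\|S_t\mu_0\|\to J_\lambda\hat\nu$. Normalizing finishes the proof.

**Part 2.** We use the following standard theorem ([15]; [9, Section VI.3]).

> Let $P_t$ be a positive irreducible $C_0$-semigroup on a Banach lattice, whose essential growth bound is smaller than its growth bound $\omega_0$. Then there are a positive vector $\phi$, a strictly positive functional $\Lambda$, and constants $C,\epsilon>0$ such that $\|e^{-\omega_0t}P_tf-\Lambda(f)\phi\|\le Ce^{-\epsilon t}\|f\|$ for all $f$ and all $t\ge0$.

We apply it in a weighted space. Fix $\eta\in(\lambda_0,\lambda_*)$ and let $X=L^1(V_\eta\,dx)$. The weight is integrable and bounded below by a positive constant. So $L^\infty\subset X\subset L^1$, with continuous inclusions.

The cocycle identity gives $w_t\cdot(V_\eta\circ\Phi_t)\le e^{\eta t}V_\eta$ for $t\ge0$. Hence $\|S_t\|_{X\to X}\le e^{\eta t}$. Since $C(M)$ is dense in $X$, $S_t$ is a $C_0$-semigroup on $X$.

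The operator $B$ is compact on $X$. Therefore $P_t$ is a $C_0$-semigroup on $X$, and $P_t-S_t$ is compact there [8, V.4]. So the essential growth bound of $P_t$ on $X$ is at most $\eta$. On the other hand, $\varphi_*=G_{\lambda_*}B\varphi_*$ lies in $X$ because $\lambda_*>\eta$. So the growth bound is at least $\lambda_*$.

For large $\zeta$, the resolvent of the generator dominates $G_\zeta Q_\zeta^{n-1}BG_\zeta$, where $G_\zeta$ is now viewed as an operator on $X$. By Lemma 6(1), this product maps each nonzero $f\ge0$ to an almost everywhere positive function. Thus $P_t$ is irreducible.

The quoted theorem applies. Testing it on $\varphi_*$ shows that $\omega_0=\lambda_*$ and that we may take $\phi=\varphi_*$. Hence

$$\|e^{-\lambda_*t}P_tf-\Lambda(f)\varphi_*\|_X\le Ce^{-\epsilon t}\|f\|_X. \tag{16}$$

This proves the assertion for bounded data.

For general $\mu_0$, put $f_s=e^{-\lambda_*s}BS_s\mu_0$. The function $y\mapsto\Lambda(K(\cdot,y))$ is continuous and strictly positive. So there are $c,C>0$ with

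$$c\rho(s)\le\Lambda(f_s)\le C\rho(s),\qquad\|f_s\|_X\le C\rho(s).$$

Thus $\gamma(t)=\int_0^t\Lambda(f_s)\,ds$ is increasing and comparable to $\int_0^t\rho$. By (13) and (16),

$$\|e^{-\lambda_*t}P_t\mu_0-\gamma(t)\varphi_*\|\le\rho(t)+C\int_0^te^{-\epsilon(t-s)}\rho(s)\,ds. \tag{17}$$

Suppose $\rho=o(\gamma)$. For each $\delta>0$, the integral in (17) is at most $C_\delta e^{-\epsilon t}+\delta\gamma(t)/\epsilon$. So the right side of (17) is $o(\gamma(t))$, and $\widehat{P_t\mu_0}\to\varphi_*$ in norm.

Conversely, suppose $\widehat{P_t\mu_0}\to\varphi_*$ weakly. By (13) and Lemma 8,

$$S_t\mu_0/\|P_t\mu_0\|\to\varphi_*-G_{\lambda_*}B\varphi_*=0$$

weakly. Taking masses gives $\rho(t)=o\big(e^{-\lambda_*t}\|P_t\mu_0\|\big)$. By (17), $e^{-\lambda_*t}\|P_t\mu_0\|\le\rho(t)+C\gamma(t)$. Hence $\rho=o(\gamma)$.

**Part 3.** We have $\hat u(t)=\widehat{P_t\mu_0}$, which gives the forward implication. Conversely, if $\widehat{P_t\mu_0}\to\mu$, then (15) and l'Hôpital's rule give $\|u(t)\|\to\lambda$. ∎

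## 7. Two examples in dimension two

On the circle, every interior point of the eigenvalue interval has an $L^1$ eigenfunction, and its multiplicity is finite (Theorem 3). Both statements fail in dimension two.

Take $M=(\mathbb R/2\pi\mathbb Z)^2$ and $K\equiv\varepsilon>0$. Then $Q_\lambda$ has rank one and $\kappa(\lambda)=\varepsilon\mathcal I(\lambda)$.

**An interval of eigenvalues with only one integrable eigenpair.** Let

$$-a=(\sin x\cos y,\ -\cos x\sin y),\qquad r=\tfrac12\cos x\cos y.$$

This flow is incompressible, so $\sigma=r$. Along orbits, $(\log|\sin x|)'=2\sigma$. Hence $w_t\le|\sin x|^{-1/2}$, which gives $Z\le2$. Jensen's inequality gives $Z\ge1$.

It follows that $\lambda_0=0$ and $\varepsilon\le\lambda_*\le2\varepsilon$. The fixed point $(0,0)$ maximizes $\sigma$, so $\beta=\frac12$. For $\varepsilon<\frac14$, the principal eigenvalues fill the nondegenerate interval $[\lambda_*,\frac12]$. By Theorem 2(3), only $\lambda_*$ has an $L^1$ eigenfunction.

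**Infinite multiplicity.** Let $-a=(\sin x,\sin y)$, and choose $r$ so that

$$\sigma=\tfrac12\cos x-\tfrac14\cos y.$$

Then $Z$ is a product of two one-dimensional factors, and Theorem 3(1) gives $\lambda_0=-\frac12+\frac14=-\frac14$. Almost every orbit has backward limit $(0,0)$, so $\beta_{\rm ac}=\frac14$. The fixed point $(0,\pi)$ gives $\beta=\frac34$.

For small $\varepsilon$ we have $\kappa(0)<1$, so $\lambda_*<0$, and the principal eigenvalues fill $[\lambda_*,\frac34]$. Each $\lambda\in(\lambda_*,\frac14)$ has an infinite-dimensional cone of $L^1$ eigenfunctions. For $\lambda\in(\frac14,\frac34]$, every nonzero eigenmeasure has a singular part.

## References

1. J. Aaronson, *An Introduction to Infinite Ergodic Theory*, AMS, 1997.
2. I. Ben-Ari, N. Jiang, Representation and characterization of quasistationary distributions for Markov chains, arXiv:2402.11154.
3. R. Bürger, Perturbations of positive semigroups and applications to population genetics, *Math. Z.* 197 (1988), 259–272.
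4. J. Christensen, K. Thomsen, KMS states on the crossed product C\*-algebra of a homeomorphism, arXiv:1912.06069.
5. J. Coville, Singular measure as principal eigenfunction of some nonlocal operators, *Appl. Math. Lett.* 26 (2013), 831–835.
6. J. Coville, F. Hamel, On generalized principal eigenvalues of nonlocal operators with a drift, *Nonlinear Anal.* 193 (2020), 111569.
7. A. Ducrot, Q. Griette, X. Liang, On advective nonlocal operators: multiplicity of principal eigenpairs, arXiv preprint, August 2026.
8. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
9. K.-J. Engel, R. Nagel, *A Short Course on Operator Semigroups*, Springer, 2006.
10. Q. Griette, Singular measure traveling waves in an epidemiological model with continuous phenotypes, *Trans. Amer. Math. Soc.* 371 (2019), 4411–4458.
11. O. Jenkinson, Ergodic optimization in dynamical systems, *Ergodic Theory Dynam. Systems* 39 (2019), 2593–2618.
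12. X. Liang, L. Zhang, N. Zhang, Principal eigenvalues for transport-nonlocal operators on compact manifolds: ergodic averages and quotient reduction, arXiv:2611.29159.
13. H. R. Thieme, Remarks on resolvent positive operators and their perturbation, *Discrete Contin. Dynam. Systems* 4 (1998), 73–90.
14. H. Tong, T. Zhou, Generalized principal eigenvalues for nonlocal operators with drift, arXiv:2611.06316.
15. G. F. Webb, An operator-theoretic formulation of asynchronous exponential growth, *Trans. Amer. Math. Soc.* 303 (1987), 751–763.
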